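# Spectral Asymptotics for Branching Billiards without Dynamical Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several semiclassical Schrödinger operators are coupled along common boundaries, so that rays split when they are reflected. We obtain two-term asymptotics of the eigenvalue counting function, with a non-Weyl correction, and assume nothing about the branching flow. Both closed billiards and dead-end billiards may have positive measure. If the flow has polynomial complexity, as periodic flows on glued hemispheres do, the remainder $o(h^{1-d})$ improves to $O(h^{1-d+\delta})$.

## 0. Introduction

In [Iv10] V. Ivrii considers two Schrödinger operators coupled through a common boundary. His Theorems 3.4 and 4.3 give the counting function with a non-Weyl correction and remainder $o(h^{1-d})$. One of the flows has to be periodic on all energy levels near the given one, with an antipodal boundary map. The other must be of the same kind, or else be non-periodic with a boundary map commuting with the first.

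We improve these theorems in two directions, for compact manifolds and the boundary conditions (1.3) below.

- **Theorem 5.2** allows any number of pieces and any flow. In particular it settles Problems 3.8, 4.6 and 4.7 of [Iv10], which concern periodicity on one energy level only and more than two pieces.
- **Theorem 5.4** gives the remainder $O(h^{1-d+\delta})$ for flows of polynomial complexity. It applies to several periodic flows, and also to the mixed case of Problem 3.7 of [Iv10].

The closest earlier work is due to Yu. Safarov. For high-energy asymptotics he treated the transmission problem [Sa84, Sa87] and found the oscillating second term produced by periodic billiards of positive measure [Sa86, Sa89]. The two-sided form of our estimates is his. For non-periodic branching billiards see also Vassiliev [Va], and for the semiclassical problem without boundary see Petkov and Popov [PP].

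To our knowledge, all the general results that allow branching assume that *dead-end* billiards, which make infinitely many reflections in finite time, start from a null set; see e.g. [JSS, Assumption 3.1]. This can fail [SV], and Example 6.3 shows that it can fail for the operators considered here. We do not need this assumption. Thus even the purely Weyl case, Corollary 5.3(ii), goes beyond those results.

## 1. Discussion and plan

Let $X$ be a compact Riemannian manifold with boundary, of dimension $d\ge2$. It is the disjoint union of the pieces. The gluing is a finite covering $\varpi:\partial X\to Y$ of a closed manifold, with one sheet over an outer boundary and several over an interface. We also write $\varpi$ for the induced map $T^*\partial X\to T^*Y$. On half-densities consider

$$A=(hD-\alpha)^*(hD-\alpha)+V+hV_1,\qquad a=|\xi-\alpha|^2+V,\tag{1.1}$$

with smooth real $\alpha,V,V_1$. Let $x_1=\operatorname{dist}(x,\partial X)$. After a gauge transformation equal to $1$ on $\partial X$, we have near the boundary

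$$A=h^2D_1^2+A'(x_1,x',hD').\tag{1.2}$$

Put $A_0=A'|_{x_1=0}$ and let $a'$ be its principal symbol.

Boundary values are sections of the bundle $\mathcal E$ over $Y$ with fibres $\mathbb C^{\varpi^{-1}(y)}$. Let $\mathcal E_0\subset\mathcal E$ be a smooth subbundle with orthogonal projector $P$. Let $B$ be a self-adjoint classical $h$-pseudodifferential operator of order $0$ in $\mathcal E$, with principal symbol $\beta$. The boundary conditions are

$$(1-P)u|_{\partial X}=0,\qquad P(h\partial_1u-Bu)|_{\partial X}=0.\tag{1.3}$$

They include the Dirichlet, Neumann, Robin and transmission conditions. Write $\mathfrak a(u)=(Au,u)-h(h\partial_1u,u)_{\partial X}$, extended to $H^1(X)$. The operator is defined by the form $\mathfrak a(u)+h(Bu,u)_{\partial X}$ on $\{u\in H^1:(1-P)u|_{\partial X}=0\}$. Let $N(\lambda)$ be the number of its eigenvalues below $\lambda$. The subscript $D$ refers to the Dirichlet problem, $\mathcal E_0=0$.

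Fix $\tau$ and assume that

$$\tau\text{ is a regular value of }V\text{ and of }V|_{\partial X}.\tag{1.4}$$

Let $\Sigma=\{a=\tau\}$ carry the measure $\mu=dx\,d\xi:da$, and let $\mathcal H=\{a'<\tau\}\subset T^*\partial X$. Put $\zeta=(\tau-a')_+^{1/2}$ and $\varsigma=(a'-\tau)_+^{1/2}$. For $z\in T^*Y$ define on the fibre of $\mathcal E_0$

$$\ell=P(\varsigma+\beta)P,\qquad jf=\bigl(\zeta(w)^{1/2}f(w)\bigr)_{w\in\mathcal H\cap\varpi^{-1}z},\qquad \mathsf d=\ell-ij^*j.\tag{1.5}$$

Let $\Lambda_\varepsilon$ be the compact set of those $z$ for which $|\mathsf d(z)f|\le\varepsilon$ for some unit vector $f$. As in [Iv10], we assume

$$\operatorname{mes}\Lambda_0=0.\tag{1.6}$$

This is automatic if $\alpha=0$ and $\beta$ does not depend on $\xi'$. Indeed, $\ker\mathsf d=\ker\ell\cap\ker j$. Along a ray in $\xi'$, between glancing points, the form of $\ell$ on $\ker j$ strictly increases, so it degenerates only finitely often.

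The reflection–refraction matrix is

$$\varkappa(z)=-1-2i\,j\,\mathsf d^{-1}j^*.\tag{1.7}$$

It is unitary because $\mathsf d^*-\mathsf d=2ij^*j$. Let $\operatorname{ind}$ denote the number of negative eigenvalues, and put

$$d\nu(t)=\frac{dt}{\pi(1+t^2)},\qquad c_B=\int_{T^*Y}\int_{\mathbb R}\operatorname{ind}(\ell+tj^*j)\,d\nu(t)\,dz.\tag{1.8}$$

Define the deviation $\mathcal N(s)$ from the two-term Weyl expression by

$$N(\tau+hs)=\frac{\operatorname{mes}\{a<\tau\}}{(2\pi h)^{d}}+(2\pi h)^{1-d}\Bigl(\frac1{2\pi}\int_\Sigma(s-V_1)\,d\mu-\frac14\operatorname{mes}\mathcal H+c_B+\mathcal N(s)\Bigr).\tag{1.9}$$

In Section 2 we build from the closed billiards a positive measure $\sigma_s$ on the unit circle and a correction $\Omega(s)$. Both depend on $h$. Let $I_\eta=\{e^{i\vartheta}:|\vartheta|\le\eta\}$. Under (1.4) and (1.6) alone we prove that, for every $\eta>0$,

$$|\mathcal N(s)-\Omega(s)|\le\sigma_s(I_\eta)+o(1).$$

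The idea is to count reflections instead of time. In Section 3 we express $N$ through a unitary matrix $WU$ acting on boundary data, where $U$ describes one passage through $X$ and $W$ one reflection. Glancing rays cost only a perturbation of small rank. In Section 4 we compute the traces of $(WU)^n$. They involve $n$ reflections only, so dead ends never appear. Section 5 contains the theorems and Section 6 the examples.

Several tools are borrowed. Unitary boundary maps go back to Bogomolny [Bo] and Doron–Smilansky [DoS], and the Cayley transform of the Dirichlet-to-Neumann map is studied in [HI]. Proposition 3.2 is a relative of the counting formula for quantum graphs [KS] and of Pushnitski's averaging formula [Pu]. Traces are computed with wave packets as in [CRR]. An exact eigenphase formula for the planar Dirichlet remainder, using a different unitary operator, appears in [Ba].

## 2. Branching Hamiltonian flow

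### 2.1. Legs and amplitudes

The *leg* issued from $w\in\mathcal H$ is the trajectory of $a$ that starts at $w$ with $\xi_1=\zeta(w)$ and is followed until it returns to the boundary. Denote its end by $\Phi(w)\in T^*\partial X$, its duration by $T(w)$, and its action $\int\xi\,dx$ by $S(w)$.

Along legs $d\mu=dw\,dt$, and the flow-out of the glancing set is $\mu$-null. Hence $\Phi$ is a bijection of $\mathcal H$ modulo null sets, and locally it is a symplectomorphism. Also

$$\int_{\mathcal H}T\,dw=\mu(\Sigma\setminus\Sigma^\circ),\tag{2.1}$$

where $\Sigma^\circ$ is the union of the trajectories that never meet $\partial X$.

A *billiard* with $n$ legs is a sequence $\gamma=(w_0,\dots,w_n)$ in $\mathcal H$ with $\varpi w_{k+1}=\varpi\Phi(w_k)$. It has a duration $T_\gamma$ and defines a germ of a symplectomorphism $\Phi_\gamma:w_0\mapsto w_n$.

Removing countably many null sets, we obtain a subset $\mathcal H_0\subset\mathcal H$ of full measure that is invariant under $\Phi^{\pm1}$ and under changes of sheet within $\mathcal H$. We arrange that over $\varpi\mathcal H_0$ no sheet is glancing and $\mathsf d$ is invertible. Two smooth maps have equal differentials almost everywhere on the set where they coincide. Therefore

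$$\text{for a.e. }w_0,\text{ the differential }d\Phi_\gamma(w_0)\text{ depends only on the end of }\gamma.\tag{2.2}$$

In particular it is the identity if $\gamma$ is closed.

In a chart of a $k$-dimensional manifold, the *packet* with centre $(y,\xi)$ and profile $g\in\mathscr S(\mathbb R^k)$ is

$$h^{-k/4}e^{i\xi\cdot(x-y)/h}g\bigl(h^{-1/2}(x-y)\bigr),$$

multiplied by a fixed cutoff. Divide $Y$ into finitely many cells with piecewise smooth boundaries, each well inside an evenly covered chart. For $w\in T^*\partial X$ let $\phi_{w,g}$ be the packet in the chart of its cell. Put $\phi_w=\phi_{w,g_0}$, where $g_0$ is the normalized Gaussian.

Extend $A$ to a closed manifold containing $X$. We use the propagation theorem for packets [CR]. For bounded $t$, the operator $e^{-it(A-\tau)/h}$ takes a packet centred on $\Sigma$ with profile $G$ to $e^{ih^{-1}\int\xi\,dx}$ times a packet with the transported centre and with profile

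$$\mathcal U_tG+h^{1/2}G_1+hG_2+\cdots.\tag{2.3}$$

Here $\mathcal U_t$ is $e^{-i\int V_1dt}$ times a metaplectic operator quantizing the differential of the flow.

At either end of a leg let $\hat p=\dot x\cdot D_{\mathsf x}-\dot\xi\cdot\mathsf x$ be the quantization of $da$ acting on profiles, and put

$$\mathcal MG(r,\mathsf x')=(2\zeta)^{1/2}(e^{ir\hat p}G)(0,\mathsf x'),\qquad \mathcal RG=2^{-1/2}\int\mathcal MG\,dr.\tag{2.4}$$

The map $\mathcal M$ is a linear change of variables followed by multiplication by a quadratic phase. It is unitary since $|\dot x_1|=2\zeta$, and it transforms $\hat p$ into $D_r$. So $\mathcal R:\mathscr S(\mathbb R^d)\to\mathscr S(\mathbb R^{d-1})$ is onto, with kernel $\hat p\mathscr S$.

The metaplectic operator $\mathcal M_T\mathcal U_T\mathcal M_0^{-1}$ commutes with $D_r$. Restricting it to frequency zero in $r$, we get

$$\mathcal R_T\,\mathcal U_T=m(w)\,\mathcal R_0,\tag{2.5}$$

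where $m(w)$ is unitary and quantizes $d\Phi(w)$. The *amplitude* of $\gamma$ is the ordered product

$$\mathcal A_\gamma(s)=\prod_k\varkappa\bigl(w_{k+1},\Phi w_k\bigr)\,e^{i(S(w_k)/h+sT(w_k))}\,m(w_k).\tag{2.6}$$

By (2.2), for almost every closed billiard this is a number. The product of the $m(w_k)$ then gives the Maslov and subprincipal phases.

A closed trajectory in $\Sigma^\circ$ becomes a billiard if we cut it by a transversal hypersurface and put $\varkappa=1$. This defines its amplitude almost everywhere. Since $\ker\mathcal R$ does not depend on the hypersurface, (2.5) shows that adding or moving such cuts changes no closed amplitude.

### 2.2. The correction term

On $\ell^2(\mathcal H_0;L^2(\mathbb R^{d-1}))$, with counting measure on $\mathcal H_0$, define the unitary operator

$$\mathcal S(s)(\delta_w\otimes g)=e^{i(S(w)/h+sT(w))}\sum_{w'}\varkappa(w',\Phi w)\,\delta_{w'}\otimes m(w)g.\tag{2.7}$$

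Let $\sigma^w_s$ be its spectral measure for the vector $e_w=\delta_w\otimes g_0$, and let $\sigma_s^\partial=\int\sigma_s^w\,dw$. For $n\ge1$ the moments of $\sigma_s^\partial$ are

$$\mathcal J_n(s)=\int_{\mathcal H}(\mathcal S^ne_w,e_w)\,dw=\int_{\mathcal H}\ \sum_{\gamma:\ w_0=w_n=w}\mathcal A_\gamma(s)\,dw.\tag{2.8}$$

On the periodic points of $\Sigma^\circ$ take the measure $T_\gamma^{-1}d\mu$, where $\gamma$ is the primitive closed trajectory. Let $\sigma_s^\circ$ be its image under $\mathcal A_\gamma(s)$. Put $\Upsilon(e^{i\vartheta})=\frac12-\frac\vartheta{2\pi}$ for $0<\vartheta<2\pi$, and $\Upsilon(1)=0$. Define

$$\sigma_s=\sigma_s^\partial+\sigma_s^\circ,\qquad \Omega(s)=\int\Upsilon\,d\sigma_s=\Omega^\partial(s)+\Omega^\circ(s).\tag{2.9}$$

Thus $\Omega^\partial$ is the Abel sum of $\pi^{-1}\sum_{n\ge1}n^{-1}\operatorname{Im}\mathcal J_n$.

**Proposition 2.1.** *Let $C_0=\mu(\Sigma)/2\pi$.*

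(i) *We have $|\partial_s\mathcal J_n|\le 2\pi C_0n$. The functions $\Omega+C_0s$ and $\Omega^\circ+C_0s$ are non-decreasing.*

(ii) *$\int\sigma_s^\partial(I_\eta)\,d\nu(s)\le C\eta$, uniformly in $h$.*

(iii) *Suppose that every column of $\varkappa$ has just one non-zero entry. Then $\Omega=\int\Upsilon(\mathcal A_\gamma)T_\gamma^{-1}d\mu$, taken over the periodic points of the resulting flow, with $\gamma$ primitive. The part $\Omega^\partial$ comes from the orbits meeting the boundary.*

(iv) *The periods of closed trajectories and of closed billiards without refraction are bounded below by a positive constant.*

*Proof.* (i) The cyclic shift of closed billiards preserves $dw$ and $\mathcal A_\gamma$. So $\partial_s\mathcal J_n=in\int T(w)(\mathcal S^ne_w,e_w)\,dw$. Positivity of the Poisson kernel gives, for $r<1$,

$$\partial_s\,\frac1\pi\operatorname{Im}\sum_{n\ge1}\frac{r^n}n\mathcal J_n\ge-\frac1{2\pi}\int T\,dw.$$

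Let $r\to1$ and use (2.1). For $\Omega^\circ$, note that $\Upsilon(\mathcal A_\gamma(s))+sT_\gamma/2\pi$ is non-decreasing.

(ii) For $|c|<1$ and $\operatorname{Im}s\ge0$ put $v=(1-c\mathcal S(s))^{-1}e_w$. Since $\mathcal S(s)=\mathcal S(0)e^{isT}$, the function

$$p(s)=2\operatorname{Re}(v,e_w)-1=\|v\|^2-\|c\mathcal S(s)v\|^2$$

is bounded and harmonic. Hence $\int p\,d\nu=p(i)$. At $s=i$ the two expressions give

$$(1-e^{-2T(w)})|(v,e_w)|^2\le p(i)\le2|(v,e_w)|.$$

So $p(i)\le4(1-e^{-2T(w)})^{-1}$.

For real $s$, $p(s)$ is the Poisson integral of $\sigma_s^w$. Therefore $\int\sigma_s^w\,d\nu(s)$ has density at most $C(1+T(w)^{-1})$. Finally $T\ge C^{-1}\zeta$, and $\zeta^{-1}$ is integrable on $\mathcal H$ by (1.4).

(iii) If $w$ is not periodic, then $\sigma_s^w$ is the uniform measure. If $w$ has minimal period $n$, then $\sigma_s^w$ is uniform on the $n$-th roots of $\mathcal A_\gamma$. Now use $\sum_{\omega^n=\mathcal A}\Upsilon(\omega)=\Upsilon(\mathcal A)$, the relation $d\mu=dw\,dt$, and the cyclic shift.

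(iv) Suppose that closed orbits have periods tending to $0$. Since $da\neq0$ on $\Sigma$, they approach $\partial X$. Their tangential parts $(x',\xi')$ are continuous closed curves, which along a subsequence shrink to a point $w$. Necessarily $da'(w)=0$, so $a'(w)\ne\tau$. Then $\xi_1$ has no zero on these orbits. But it vanishes where $x_1$ is maximal. ∎

## 3. Reduction to the boundary

### 3.1. Hyperbolic and elliptic zones

Throughout, $\lambda=\tau+hs$, $h^{\delta_0}\le\varepsilon\le1$ and $|s|\le\varepsilon^{-1}$. A quantity is *tame* if it is $O(\varepsilon^{-C})$. A symbol or profile is tame if each of its seminorms is. We write $\tilde O(h^q)$ for $h^q$ times a tame quantity, and call a term *negligible* if it is $\tilde O(h^q)$ for every $q$.

The expansions below are obtained by differentiating, and by dividing by quantities bounded below by powers of $\varepsilon$. Their remainders are controlled by finitely many seminorms. This is why their constants are tame. Negligible terms will be multiplied only by a fixed power of $h^{-1}$, so a fixed number of terms suffices. We choose $\delta_0\le1/8$ so small that all tame constants that occur are $O(h^{-1/8})$. For Theorem 5.2 one may keep $\varepsilon$ fixed as $h\to0$.

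Call $s$ *regular* if $\operatorname{dist}(\lambda,\operatorname{Spec}A_D)\ge h^{d+2}$. Since $N_D(\tau+2)=O(h^{-d})$, the other $s$ form a set of measure $O(h)$.

Let $\mathcal Pf$ solve $(A-\lambda)u=0$ with $u|_{\partial X}=f$, and put $Mf=-h\partial_1\mathcal Pf|_{\partial X}$. For regular $s$, a solution modulo negligible terms differs negligibly in $H^2$ from the exact solution.

The splitting $H^1=H^1_0\oplus\mathcal PH^{1/2}$ is orthogonal for the form $\mathfrak a-\lambda$. This gives Friedlander's formula [Fr] and the derivative of $M$:

$$N(\lambda)=N_D(\lambda)+\operatorname{ind}\bigl((M+B)|_{\mathcal E_0}\bigr),\qquad h\,\partial_\lambda M=-\mathcal P^*\mathcal P.\tag{3.1}$$

Restrictions to $\mathcal E_0$ are understood in the sense of forms. Put

$$\Pi=\mathbf 1(A_0<\tau-h),\quad F=\operatorname{Ran}\Pi,\quad Z=(\tau-A_0)^{1/2}\Pi,\quad E=(A_0-\tau)_+^{1/2}.$$

We write $\operatorname{tr}=(2\pi h)^{d-1}\operatorname{Tr}$. The sharp Weyl law on $\partial X$ [DiS, Ch. 10] states that, for $t$ near $\tau$,

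$$\operatorname{tr}\mathbf 1(A_0<t)=\operatorname{mes}\{a'<t\}+O(h).\tag{3.2}$$

On the finite-dimensional space $F$ define a Hermitian and a unitary operator:

$$K=Z^{-1/2}\Pi M\Pi Z^{-1/2},\qquad U=(1-iK)(1+iK)^{-1}.\tag{3.3}$$

**Proposition 3.1.** *If $s$ is regular and $f=\mathbf 1(A_0\ge\tau+\varepsilon)f$, then $\|(M-E)f\|\le\tilde O(h)\|f\|$.*

*Proof.* Take a smooth $\psi$ equal to $1$ on $[\tau+\varepsilon,\infty)$ and supported in $(\tau+\varepsilon/2,\infty)$. We use the usual boundary layer parametrix

$$u=\chi(x_1)\sum_kh^kp_k(x_1/h,x',hD')f.$$

The symbols solve $(-\partial_t^2+\varsigma^2)p_k=r_k$, where $r_0=0$ and $r_k$ is determined by $p_0,\dots,p_{k-1}$. Their values at $t=0$ form the symbol of $\psi(A_0)$. Each $p_k$ is $e^{-t\varsigma}$ times a polynomial in $t$. It has order $-k$ in $\xi'$ if $t$ is given order $-1$, and it is tame because $\varsigma^2\ge\varepsilon/2$ on its support.

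So $u-\mathcal Pf$ is negligible. Both $-h\partial_1u|_{\partial X}$ and $Ef=E\psi(A_0)f$ equal $\operatorname{Op}(\varsigma\psi(a'))f+\tilde O(h)\|f\|$. ∎

### 3.2. An index identity

**Proposition 3.2.** *Let $L$ be self-adjoint, invertible and bounded below, with discrete spectrum. Let $J$ be a bounded operator into a finite-dimensional space $F$. Let $K=K^*$ act on $F$, with Cayley transform $U$ as in (3.3). Put $Q=JL^{-1}J^*$ and*

$$W=-1-2iJ(L-iJ^*J)^{-1}J^*=-(1+iQ)(1-iQ)^{-1}.$$

*Then*

$$\bigl(\operatorname{ind}+\tfrac12\dim\ker\bigr)(L+J^*KJ)=\int\operatorname{ind}(L+tJ^*J)\,d\nu(t)-\frac1\pi\operatorname{Tr}\arctan K+\operatorname{Tr}\Upsilon(WU).$$

*Proof.* Let $\Delta(K)$ be the difference of the two sides. We have

$$1-WU=2(1-iQ)^{-1}(1+QK)(1+iK)^{-1}.$$

Hence $k:=\dim\ker(1-WU)=\dim\ker(L+J^*KJ)$. Where $k=0$, the function $\Delta$ is locally constant, because $\arg\det U=-2\operatorname{Tr}\arctan K$.

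Replace $K$ by $K+t$ and increase $t$. The eigenvalues of $WU$ turn strictly clockwise. Those of $L+J^*(K+t)J$ cross zero strictly upwards, since $J$ is injective on the kernel. At a crossing both sides drop by $k/2$ on arrival and by $k/2$ on departure. So $\Delta(K+t)$ does not depend on $t$. It follows that $\Delta$ is locally constant everywhere, hence constant.

Finally, average over $K=t\cdot1$ with respect to $\nu$. Then $U$ is a uniformly distributed scalar, so the last two terms average to zero. Thus $\Delta=0$. ∎

### 3.3. The main inequality

Let $J=Z^{1/2}\Pi$ on $L^2(\mathcal E_0)$, and let $L_\pm=(E+B)|_{\mathcal E_0}\pm b_\pm$. The operator $(E+B)|_{\mathcal E_0}$ has $O(h^{1-d})$ eigenvalues below $1$. So we can choose $b_\pm\in[h^{1/2},2h^{1/2}]$ with $\|L_\pm^{-1}\|\le h^{-d}$. Let $W_\pm$ be the corresponding unitary operators. Put

$$\Theta(\lambda)=N_D(\lambda)-\pi^{-1}\operatorname{Tr}\arctan K.$$

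Define $\theta(s)$ by (1.9), with $\Theta,0,\theta$ in place of $N,c_B,\mathcal N$. Then

$$\mathcal N_D=\theta+\operatorname{tr}\Upsilon(-U).\tag{3.4}$$

**Proposition 3.3.** *Let $\omega(\varepsilon)=\varepsilon^{1/8}+\operatorname{mes}\Lambda_{\varepsilon^{1/8}}$. For regular $s$,*

$$\operatorname{tr}\Upsilon(W_+U)-C\omega(\varepsilon)\le\mathcal N(s)-\theta(s)\le\operatorname{tr}\Upsilon(W_-U)+C\omega(\varepsilon).\tag{3.5}$$

*Proof.* By (3.2), the kernel of $\mathbf 1(\tau-h\le A_0<\tau+\varepsilon)$ has codimension $O(\varepsilon h^{1-d})$. On this kernel Proposition 3.1 and the symmetry of $M$ give

$$(Mf,f)=(M\Pi f,\Pi f)+(Ef,f)+\tilde O(h)\|f\|^2.$$

So for non-zero sections of $\mathcal E_0$ in this kernel,

$$L_-+J^*KJ<M+B<L_++J^*KJ.$$

By (3.1) and Proposition 3.2, it remains to prove that

$$(2\pi h)^{d-1}\int\operatorname{ind}(L_\pm+tJ^*J)\,d\nu(t)=c_B+O(\omega(\varepsilon)).\tag{3.6}$$

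The index is at most $\operatorname{ind}L_\pm+\dim F=O(h^{1-d})$. Hence $|t|>\varepsilon^{-1/4}$ contributes $O(\varepsilon^{1/4})$, both here and in (1.8).

For the other $t$, smooth the square roots in $E$ and $Z$ within $\varepsilon$ of $\tau$, and drop $b_\pm$. This changes the operator and its symbol by $O(\varepsilon^{1/4})$. The result is a self-adjoint pseudodifferential operator, elliptic at infinity, with a tame symbol.

Bound the step function above and below by smooth functions varying on the scale $\varepsilon^{1/4}$. By the functional calculus [DiS, Ch. 8, 9], the normalized trace of such a function of the operator equals the integral of the same function of the symbol, up to $\tilde O(h)$. So the error for a given $t$ is at most

$$\varepsilon+C\operatorname{mes}\{z:\ \ell+tj^*j\text{ has an eigenvalue in }[-\kappa,\kappa]\},\qquad\kappa=C\varepsilon^{1/4}.$$

These $z$ lie in a fixed compact set.

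The function $(\ell+tj^*j-i\kappa)^{-1}$ is bounded and analytic for $\operatorname{Im}t<0$. Hence its $\nu$-average is $(\mathsf d-i\kappa)^{-1}$. Taking imaginary parts, we see that for fixed $z$ the $\nu$-measure of the exceptional $t$ is at most $C\kappa\|(\mathsf d-i\kappa)^{-1}\|$. This is $O(\varepsilon^{1/8})$ outside $\Lambda_{\varepsilon^{1/8}}$, which proves (3.6). ∎

We also need the monotonicity of $\Theta$. We have

$$\Theta+\tfrac12\dim F=\int\bigl(N_D+\operatorname{ind}(K+t)\bigr)\,d\nu(t).$$

As in (3.1), the integrand is the counting function of the form $\mathfrak a(u)+ht(Zu,u)_{\partial X}$ on $\{u\in H^1:u|_{\partial X}\in F\}$. So $\theta+C_0s$ is non-decreasing. We extend it to the Dirichlet spectrum by left continuity. By (3.1), for regular $s$,

$$\theta'(s)+C_0=\frac1{4\pi}\operatorname{tr}R^*R,\qquad R=2\mathcal PZ^{-1/2}(1+iK)^{-1}.\tag{3.7}$$

## 4. Analysis of the evolution

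### 4.1. One leg and one reflection

Call $z\in T^*Y$ *good* if $z\notin\Lambda_\varepsilon$ and $|a'-\tau|\ge\varepsilon$ on every sheet over $z$. Fix $T_1\ge1$. Call a leg *good* if both its ends lie over good points, $T\le T_1$, and

$$\operatorname{dist}(x(t),\partial X)\ge\varepsilon\min(t,T-t).$$

Tame constants, and the required smallness of $h$, may now depend on $T_1$.

**Proposition 4.1.** *Let $s$ be regular and $g$ tame. If the leg from $w$ is good, then*

$$U\Pi\phi_{w,g}=e^{i(S(w)/h+sT(w))}\phi_{\Phi w,\,m(w)g}+\tilde O(h^{1/2}),\tag{4.1}$$

$$\|R\Pi\phi_w\|^2\ge2T(w)-\tilde O(h^{1/2}).\tag{4.2}$$

*If $w\in\mathcal H$ lies over a good point, then*

$$W_\pm\Pi\phi_{w,g}=\sum_{w'}\varkappa(w',w)\,\phi_{w',g}+\tilde O(h^{1/2}).\tag{4.3}$$

*Proof.* On packets centred over good points, $\Pi$, $E$ and the powers of $Z$ agree with smooth tame functions of $A_0$, up to negligible terms. So they act to leading order by their symbols.

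For $u$ with $u|_{\partial X}\in F$ put

$$u^\pm=\tfrac12\bigl(Z^{1/2}u\pm Z^{-1/2}\Pi\,hD_1u\bigr)\big|_{\partial X}.$$

If $(A-\lambda)u=0$, then $u^\pm=\frac12(1\pm iK)Z^{1/2}u|_{\partial X}$. Hence $u^-=Uu^+$ and $u=Ru^+$. For any two functions with traces in $F$, Green's formula reads

$$(Au,v)-(u,Av)=2ih\bigl[(u^+,v^+)-(u^-,v^-)\bigr].\tag{4.4}$$

By (2.4) there is a tame $G$ with $\mathcal R_0G=g$. Let $v_0$ be the $d$-dimensional packet with profile $G$ centred at the start of the leg. On the extended manifold put

$$u=h^{-1/4}\int\chi(t)\,e^{-it(A-\lambda)/h}v_0\,dt.$$

Here $\chi=1$ on $[-c\varepsilon,T+c\varepsilon]$ and $\chi=0$ outside $[-2c\varepsilon,T+2c\varepsilon]$, with $c$ small. On $\operatorname{supp}\chi'$ the trajectory is outside $X$, at distance at least $c'\varepsilon^2$. So $(A-\lambda)u$ is negligible in $X$.

Since the leg is good, only $t$ close to $0$ or $T$ contribute to the Cauchy data of $u$ on $\partial X$. Substitute $t=h^{1/2}r$ in (2.3) and expand by Taylor's formula. The integrand becomes a packet with the initial centre and with profile $e^{-ir\hat p}G+h^{1/2}(\cdots)$. On $\{\mathsf x_1=0\}$ all the terms are Schwartz in $(r,\mathsf x')$, because $\dot x_1\ne0$.

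By (2.4), this end contributes $\zeta^{-1/2}\phi_{w,g}$ to $u|_{\partial X}$ and $\zeta^{1/2}\phi_{w,g}$ to $hD_1u|_{\partial X}$. The errors are packets of size $\tilde O(h^{1/2})$ with the same centre. The other end is treated in the same way, using (2.5) and $\xi_1=-\zeta(\Phi w)$.

In particular $(1-\Pi)u|_{\partial X}$ is negligible. After a negligible correction, $u$ is an exact solution with trace in $F$, and

$$u^+=\phi_{w,g}+\tilde O(h^{1/2}),\qquad u^-=e^{i(S/h+sT)}\phi_{\Phi w,m(w)g}+\tilde O(h^{1/2}).$$

Since $U$ is unitary, (4.1) follows.

Now take $g=g_0$, and define $\hat u$ like $u$ but with $t\chi(t)$ in place of $\chi(t)$. Correct it negligibly so that its trace lies in $F$. Then $(A-\lambda)\hat u=-ihu$ in $X$ up to a negligible term, and

$$\hat u^+=\tilde O(h^{1/2}),\qquad\hat u^-=Tu^-+\tilde O(h^{1/2}).$$

Apply (4.4) to $\hat u$ and $Rf$ with $f\in F$. This gives

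$$(u,Rf)=2T(\phi_w,f)+\tilde O(h^{1/2})\|f\|.$$

Taking $f=u^+$ gives $\|u\|^2=2T+\tilde O(h^{1/2})$. Taking $f=\Pi\phi_w$ and using $\|Rf\|^2\ge2\operatorname{Re}(u,Rf)-\|u\|^2$ gives (4.2).

Finally, in a $c\varepsilon^2$-neighbourhood of a good point, $L_\pm-iJ^*J$ is microlocally an elliptic operator with tame symbol $\mathsf d+\tilde O(h^{1/2})$. Its parametrix gives $f$ such that $(L_\pm-iJ^*J)f-J^*\Pi\phi_{w,g}$ is negligible. To leading order, $f$ is the packet multiplied by $\mathsf d^{-1}j^*$. The operator

$$J(L_\pm-iJ^*J)^{-1}=(1-iQ)^{-1}JL_\pm^{-1}$$

has norm $O(h^{-d})$, so the error remains negligible. With (1.7) this proves (4.3). ∎

### 4.2. Traces

Let $\mathcal G=\mathcal G(n,\varepsilon,T_1)$ be the set of those $w\in\mathcal H_0$ for which all billiards from $w$ with at most $n$ legs, including the trivial one, satisfy:

- every leg is good;
- $\|d\Phi_\gamma(w)\|\le\varepsilon^{-1}$;
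- any two endpoints either coincide or are at distance at least $\varepsilon$.

There are finitely many such billiards for each $w$. So, for every flow and every fixed $n$,

$$\operatorname{mes}(\mathcal H\setminus\mathcal G)\to0\qquad\text{as }\varepsilon\to0,\ T_1\to\infty.\tag{4.5}$$

**Proposition 4.2.** *Let $1\le n\le\varepsilon^{-1}$. For regular $s$ and $0\le k\le n$, with $\mathcal J_0=\operatorname{mes}\mathcal H$,*

$$\bigl|\operatorname{tr}(W_\pm U)^k-\mathcal J_k(s)\bigr|\le C\bigl(\varepsilon+\operatorname{mes}(\mathcal H\setminus\mathcal G)\bigr).\tag{4.6}$$

*For $-\varepsilon^{-1}\le s_1<s_2\le\varepsilon^{-1}$,*

$$\theta(s_2)-\theta(s_1)\ge-C(s_2-s_1)\Bigl(\mu(\Sigma^\circ)+\int_{\mathcal H\setminus\mathcal G}T\,dw+T_1\varepsilon\Bigr)-Ch.\tag{4.7}$$

*Proof.* In each chart the Gaussian packets resolve the identity, with the measure $(2\pi h)^{1-d}dw$. Multiply them by the indicator of the cell, apply $\Pi$, and sum over cells and sheets. This gives a resolution of the identity of $F$ by positive rank-one operators.

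Let $\mathcal G'\subset\mathcal G$ consist of the points at distance at least $\varepsilon$ from the cell boundaries. Then $\operatorname{mes}(\mathcal G\setminus\mathcal G')=O(\varepsilon)$. For $w\in\mathcal G'$ the vectors of the resolution differ negligibly from $\phi_w$. By (3.2), all the other vectors have total normalized mass $O(\varepsilon+\operatorname{mes}(\mathcal H\setminus\mathcal G))$. Up to this error,

$$\operatorname{tr}(W_\pm U)^k=\int_{\mathcal G'}\bigl((W_\pm U)^k\Pi\phi_w,\phi_w\bigr)\,dw.$$

Write $\mathcal S^ke_w=\sum\delta_{w'}\otimes g_{k,w'}$. The endpoints are separated, so there are $O(\varepsilon^{2-2d})$ terms. By (2.2) and the unitarity of $\mathcal S$, each $g_{k,w'}$ is a number of modulus at most $1$ times the image of $g_0$ under a quantization of $d\Phi_\gamma$. Hence it is tame.

Apply (4.1) and (4.3) to each term. Since $W_\pm U$ is unitary, the errors of successive steps only add. Therefore

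$$(W_\pm U)^k\Pi\phi_w=\sum_{w'}\phi_{w',g_{k,w'}}+\tilde O(h^{1/2}).$$

The packets with $w'\ne w$ have negligible scalar product with $\phi_w$. This proves (4.6).

The same resolution and (4.2) give $\operatorname{tr}R^*R\ge2\int_{\mathcal G'}T\,dw-\varepsilon$. Integrate (3.7) over the regular $s$, and use (2.1) and the monotonicity of $\theta+C_0s$. This proves (4.7). ∎

## 5. Spectral asymptotics

### 5.1. The scalar Dirichlet problem

To determine $\theta$ we quote one result. It concerns only the scalar Dirichlet problem and short times.

**Proposition 5.1** (Ivrii; [Iv98, Ch. 5], [Iv19, Ch. 7]). *Assume (1.4). There is $T_0>0$ such that the following holds for every even $\rho\in\mathscr S(\mathbb R)$ with $\int\rho=1$ and $\operatorname{supp}\hat\rho\subset(-T_0,T_0)$. Uniformly for $\lambda$ near $\tau$,*

$$N_D(\lambda)=(2\pi h)^{-d}\operatorname{mes}\{a<\lambda\}+O(h^{1-d}),$$

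$$\int N_D(\lambda-hs)\rho(s)\,ds=\frac{\operatorname{mes}\{a+hV_1<\lambda\}}{(2\pi h)^{d}}-\frac{\operatorname{mes}\{a'<\lambda\}}{4(2\pi h)^{d-1}}+O(h^{2-d}).$$

Decrease $T_0$ below the bound of Proposition 2.1(iv), and fix such a $\rho\ge0$. For $|s|\le c/h$ we get

$$|\mathcal N_D(s)|\le C(1+hs^2),\qquad(\mathcal N_D*\rho)(s)=O\bigl(h(1+s^2)\bigr).\tag{5.1}$$

Together with $N_D(\lambda)\le Ch^{-d}(1+|\lambda|)^{d/2}$, this shows that $|\mathcal N_D(s)|\le C(1+|s|)^C$ for all $s$.

All frequencies of the amplitudes of closed Dirichlet orbits lie outside $\operatorname{supp}\hat\rho$. Hence

$$\Omega_D*\rho=0,\qquad\mathcal J_{D,k}*\rho=0\quad(k\ge1).\tag{5.2}$$

### 5.2. Arbitrary flow

*Step 1: the boundary part.* Take continuous functions $\varphi_-\le\Upsilon\le\varphi_+$ that equal $\Upsilon$ outside $I_\eta$ and satisfy $|\varphi_\pm|\le\frac12$. Approximate them uniformly by trigonometric polynomials. By (1.6), $\omega(\varepsilon)\to0$. So (3.5), (4.5) and (4.6) give, uniformly for bounded regular $s$,

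$$\int\varphi_-\,d\sigma_s^\partial-o(1)\le\mathcal N(s)-\theta(s)\le\int\varphi_+\,d\sigma_s^\partial+o(1).\tag{5.3}$$

Both integrals differ from $\Omega^\partial(s)$ by at most $\sigma_s^\partial(I_\eta)$. The function $\mathcal N-\theta$ is locally bounded uniformly in $h$, by (3.4), (5.1), (5.3) and monotonicity. Proposition 2.1(ii) therefore yields

$$\mathcal N-\theta-\Omega^\partial\to0\quad\text{in }L^1_{\rm loc}(\mathbb R).\tag{5.4}$$

*Step 2: the Dirichlet problem.* We claim that $\mathcal N_D-\Omega_D\to0$ in $L^1_{\rm loc}$. Both functions are locally bounded uniformly in $h$, and become monotone after adding $C_0s$. So every sequence $h\to0$ has a subsequence along which their difference converges to some function $\mathsf r$. By (5.1) and (5.2), $\mathsf r$ is bounded and $\mathsf r*\rho=0$. It suffices to show that $\mathsf r$ is non-decreasing, since then $\mathsf r(\pm\infty)=0$.

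Fix $\kappa>0$. No trajectory on $\Sigma$ stays forever over a sufficiently small ball, for otherwise a limit of such trajectories would be an equilibrium. By Vitali's theorem, choose finitely many disjoint closed small balls in the interior of $X$, such that the part of $\Sigma$ over their complement has measure less than $\kappa$. By Sard's theorem we may require (1.4) on their boundaries.

Cut $X$ along these spheres, and impose (1.3) there with $B=0$ and $\mathcal E_0=\mathbb C(1,1)$. Keep the Dirichlet condition on $\partial X$. The operator is still $A_D$. Condition (1.6) holds, and on the cuts $\varkappa$ interchanges the two sheets.

Mark the objects of the cut problem by a hat. Then $\mu(\hat\Sigma^\circ)\le\kappa$. Also $\hat{\mathcal N}=\mathcal N_D$, because the contributions of the cuts to $c_B$ and to $\frac14\operatorname{mes}\mathcal H$ are equal. Cuts do not change amplitudes, so Proposition 2.1(iii) gives $|\hat\Omega^\partial-\Omega_D|\le\kappa/T_0$.

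Apply (5.4) to the cut problem. It gives $\mathcal N_D-\Omega_D=\hat\theta+O(\kappa)$, up to a term tending to $0$ in $L^1_{\rm loc}$. Now apply (4.7) and (4.5) to $\hat\theta$. For $t>0$ and almost every $s$ we obtain

$$\mathsf r(s+t)-\mathsf r(s)\ge-C\kappa(1+t).$$

Here $C$ does not depend on the cuts, because by (3.7) the coefficient of $\mu(\Sigma^\circ)$ in (4.7) is $1/2\pi$. Letting $\kappa\to0$ proves the claim.

*Step 3: conclusion.* Step 2 and (5.4) for the uncut Dirichlet problem give $\theta-\Omega^\circ\to0$ in $L^1_{\rm loc}$. Neither $\theta$ nor $\Omega^\circ$ depends on the boundary conditions. So (5.4) gives $\mathcal N-\Omega\to0$ in $L^1_{\rm loc}$. Averaging over $[s,s+\eta]$ and $[s-\eta,s]$, and using monotonicity, we obtain (5.5) below.

In the same way, for any $\kappa>0$, $\theta(s)$ lies between $\Omega^\circ(s\mp\kappa)\mp C_0\kappa\mp o(1)$. Treating the orbits with $\kappa T_\gamma\ge\eta$ separately, we see that

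$$|\Omega^\circ(s\pm\kappa)-\Omega^\circ(s)|\le\sigma_s^\circ(I_\eta)+C\kappa(1+\eta^{-1}).$$

Any $s$ has regular neighbours $s'$ on both sides at distance $O(h)$. By Proposition 2.1(i), the integrals in (5.3) at $s'$ and at $s$ differ by $o(1)$. Use (5.3) at $s'$ and the monotonicity of $N$, and then let $\kappa\to0$. This gives (5.6). We have proved:

**Theorem 5.2.** *Assume (1.4) and (1.6). Let $\mathcal N$ be defined by (1.9), and $\sigma_s,\Omega$ by (2.9). Then for every $\eta>0$, uniformly for bounded $s$, as $h\to0$,*

$$\Omega(s-\eta)-C_0\eta-o(1)\le\mathcal N(s)\le\Omega(s+\eta)+C_0\eta+o(1),\tag{5.5}$$

$$|\mathcal N(s)-\Omega(s)|\le\sigma_s(I_\eta)+o(1).\tag{5.6}$$

**Corollary 5.3.** *Assume (1.4) and (1.6).*

(i) *Suppose that $\lim_{\eta\to0}\limsup_{h\to0}\sigma_0(I_\eta)=0$. Then $N(\tau)$ equals the two-term Weyl expression plus $(2\pi h)^{1-d}\Omega(0)$, with remainder $o(h^{1-d})$.*

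(ii) *Suppose that closed trajectories in $\Sigma^\circ$ and closed billiards with non-zero amplitude start from null sets. Then the two-term Weyl formula holds, whatever the measure of the dead-end set.*

Indeed, in case (ii) $\sigma_s$ is a multiple of the uniform measure, so $\Omega=0$.

The hypothesis in (i) is the one used in [Iv10]. In the setting of Theorem 3.4 there, the assumptions make $\mathcal J_n$ tend to $0$, and Fejér's kernel then gives (i). In the setting of Theorem 4.3 there, $\mathcal S^2$ acts over each $z$ as a unitary matrix, and the assumption is that its eigenvalues do not concentrate. Estimate (5.5) holds even when they do.

### 5.3. Flow of polynomial complexity

Assume now that, for some $p,T_1$ and all $n\ge2$ and $0<\varepsilon<1$,

$$\mu(\Sigma^\circ)=0,\quad T\le T_1\text{ a.e.},\quad\operatorname{mes}\Lambda_\varepsilon\le C\varepsilon^{1/p},\quad\operatorname{mes}\bigl(\mathcal H\setminus\mathcal G(n,n^{-p},T_1)\bigr)\le C/n.\tag{5.7}$$

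Take $n=\lceil h^{-4\delta}\rceil$ and $\varepsilon=n^{-q}$. Choose $q\ge\max(p,3)$ so that $\omega(\varepsilon)\le C/n$. Then choose $\delta>0$ so small that $\varepsilon\ge h^{\delta_0}$. For $|s|\le n$ the errors in (3.5) and (4.6) are $O(1/n)$, and (4.7) becomes

$$\theta(s_2)-\theta(s_1)\ge-C(1+s_2-s_1)/n.\tag{5.8}$$

We use Vaaler's theorem [Vaa, Theorem 18]. There is a trigonometric polynomial $\Upsilon_n$ of degree at most $n$, with mean zero and $k$-th coefficient $O(1/|k|)$, such that

$$|\Upsilon-\Upsilon_n|\le\Delta_n:=\frac1{2n+2}\sum_{|k|\le n}\Bigl(1-\frac{|k|}{n+1}\Bigr)e^{ik\vartheta}.$$

Hence, for regular $s$ with $|s|\le n$,

$$\Bigl|\mathcal N(s)-\theta(s)-\int\Upsilon_n\,d\sigma_s\Bigr|\le\int\Delta_n\,d\sigma_s+\frac{C\log n}n.\tag{5.9}$$

The same holds for the Dirichlet problem, which also satisfies (5.7). Convolve that version with $\rho\ge0$. By (3.4), $\mathcal N_D-\theta$ is bounded, so irregular $s$ and $|s|>n$ contribute $O(1/n)$ as long as we evaluate at $|s|\le n/2$. By (5.1) and (5.2),

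$$(\theta*\rho)(s)=O(n^{-1}\log n)\qquad\text{for }|s|\le n/2.$$

For bounded $s$, compare $\theta(s)$ with $(\theta*\rho)(s\pm n^{1/2})$ by means of (5.8). The tails of $\rho$ are harmless because $\theta$ is polynomially bounded. We obtain $\theta(s)=O(n^{-1/2})$.

We have $2\Delta_n\le1$ everywhere, and $\Delta_n\le C/n$ outside $I_{n^{-1/2}}$. So (5.9) gives

$$|\mathcal N(s)-\Omega(s)|\le\sigma_s(I_{n^{-1/2}})+Cn^{-1/2}.\tag{5.10}$$

This also holds for irregular $s$: apply (5.9) at the regular neighbours, where $\mathcal J_k$ differs by $O(kh)$.

By Proposition 2.1(ii), each of the intervals $[s-n^{-1/4},s]$ and $[s,s+n^{-1/4}]$ contains a point at which the right-hand side of (5.10) is $O(n^{-1/4})$. Monotonicity now yields:

**Theorem 5.4.** *Assume (1.4) and (5.7). Then there is $\delta>0$ such that, uniformly for bounded $s$,*

$$\Omega(s-h^\delta)-Ch^\delta\le\mathcal N(s)\le\Omega(s+h^\delta)+Ch^\delta,$$

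$$|\mathcal N(s)-\Omega(s)|\le\sigma_s(I_{h^\delta})+Ch^\delta.$$

*In particular, suppose that $\sigma_0(I_\eta)\le C\eta^c$ with $0<c\le1$. Then $N(\tau)$ equals the two-term Weyl expression plus $(2\pi h)^{1-d}\Omega(0)$, with remainder $O(h^{1-d+c\delta})$.*

## 6. Examples and discussion

**Example 6.1** (periodic flows on one level). Glue any number of hemispheres along the equator. Take

$$a_k=\tau+f_k(x)\bigl(|\xi|^2-E_k\bigr),$$

with constants $E_k>0$ and arbitrary smooth $f_k>0$. Let $\mathcal E_0$ be a line bundle and $\beta=0$.

On the level $\tau$ the legs are halves of great circles, and $\Phi$ is the antipodal map $\varrho$. On other levels the flow need not be periodic. Every billiard from a point over $z$ stays over $\{z,\varrho z\}$, and its differential is bounded. Moreover,

$$\operatorname{dist}(x(t),\partial X)\ge c\zeta\min(t,T-t),\qquad|\mathsf d|\ge c\min_k|a_k'-\tau|^{1/2}.$$

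So (5.7) holds and Theorem 5.4 applies. If $\mathsf M(z,s)$ denotes the matrix of $\mathcal S^2$ over $z$, then

$$\Omega(s)=\frac12\int_{T^*Y}\operatorname{Tr}\Upsilon(\mathsf M(z,s))\,dz.$$

**Example 6.2** (one periodic flow). Glue the unit hemisphere $X_1$ to the flat unit ball $X_2$. Take $a_k=c_k^2|\xi|^2$ with $c_2<c_1$, and let $\tau=1$, $\mathcal E_0=\mathbb C(1,1)$, $B=0$.

A leg in $X_2$ rotates $z$ along a great circle by the angle $\vartheta=2\arccos(c_2|\xi'|)$. Discard those $z$ for which $|\xi'|$ is within $1/n$ of $0$, $c_1^{-1}$ or $c_2^{-1}$. Discard also those with $\operatorname{dist}(k\vartheta,\pi\mathbb Z)<n^{-2}$ for some $1\le k\le n$. The discarded set has measure $O(1/n)$, and (5.7) follows.

Almost every closed billiard stays in $X_1$. There $\varkappa_{11}=(\zeta_1-\zeta_2)/(\zeta_1+\zeta_2)$, so $|\varkappa_{11}|\le1-c\zeta_1$. Hence $\mathcal J_n=O(n^{-2})$, and $\sigma_s$ has bounded density. The asymptotics with the correction term therefore hold with remainder $O(h^{1-d+\delta})$.

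**Example 6.3** (dead ends of positive measure). Let $X_1=X_2=[0,1]\times(\mathbb R/2\pi\mathbb Z)$, $\tau=1$ and $a_l=|\xi|^2+x_1F_l(x_2)$. Impose the Dirichlet condition at $x_1=1$. At $x_1=0$ take $\mathcal E_0=\mathbb C(1,2)$ and $B=0$. Then $\varkappa=2P-1$ has no zero entries.

For $k\ge2$ let $t_k=-\sum_{i\ge k}i^{-2}$. Choose $\psi\in C_0^\infty(-0.1,1.2)$ with $0\le\psi\le2$ and $\psi(r)=e^{-12r}$ on $[0,1.1]$. Put

$$F_l(x_2)=\sum_{k\equiv l\ (\mathrm{mod}\ 2)}e^{-k}\psi\bigl(k^2(x_2-t_k)\bigr).$$

These functions are smooth, and (1.4) and (1.6) hold.

Consider the billiard with $\xi_2>0$ in which a leg starting in $[t_k,t_{k+1})$ runs in $X_l$ with $l\equiv k$. Put $y=k^2e^k\zeta$. If $y$ is small, such a leg lasts $O(yk^{-2})$, and $F_l$ changes along it by a factor $1+O(y)$.

The normal energy $\mathsf e=\xi_1^2+x_1F_l$ satisfies $\dot{\mathsf e}=-12k^2\dot x_2\,x_1F_l$. The mean of $x_1F_l$ over the leg is $\frac23\mathsf e(1+O(y))$, as for a parabola. So over one leg

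$$\Delta\log\zeta=-4k^2\,\Delta x_2\,(1+O(y)).$$

Crossing $[t_k,t_{k+1})$ thus multiplies $\zeta$ by at most $e^{-3}$, and multiplies $y$ by at most $e^{-2}(k+1)^2k^{-2}<1$.

By induction, a billiard that starts with small $y$ has legs starting in every subsequent interval. It never reaches $x_2=0$, although $\dot x_2\ge1$. So it makes infinitely many reflections in finite time. The starting points of such billiards form a non-empty open set, and Theorem 5.2 still applies.

We have not tried to optimize $\delta$, and we do not improve the much sharper estimate for non-branching flows in [Iv10, Theorem 2.6].

**Problem 6.4.** Find the best remainder estimate in Example 6.1. Is it $O(h^{2-d})$ when the eigenphases of $\mathsf M$ have no critical points?
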